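\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\gl{\underline{\gamma}}
\def\gu{\overline{\gamma}}
\def\DAN{\mathrm{DAN}}

\begin{document}

\begin{center}
{\LARGE\bf Integral tests and Darling--Erd\H{o}s theorems for self-normalized sums with infinite variance}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $X,X_1,X_2,\ldots$ be independent and identically distributed, $S_n=\sum_{k=1}^nX_k$ and $V_n^2=\sum_{k=1}^nX_k^2$. The Kolmogorov--Erd\H{o}s integral test and the Darling--Erd\H{o}s theorem for $S_n/V_n$ have been known only on a part of the domain of attraction of the normal law. We prove an exact integral test for every law in the centered Feller class with $\liminf P(S_n>0)>0$, and a Darling--Erd\H{o}s theorem on the whole normal domain. In both, the Gaussian exponent is multiplied by the positive root $\gamma$ of $E\exp\{\gamma(bX-b^2X^2/2)\}=1$. As an application, the classical forms of the two theorems hold in the normal domain when $\log EX^2I\{|X|\le u\}=O((\log u)^\beta)$ for some $\beta<1$, and no bound of order $(\log u)^{1-o(1)}$ is sufficient.
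\end{abstract}

\section{Introduction}

Let $X,X_1,X_2,\ldots$ be independent and identically distributed random variables, and write
$$S_n=\sum_{k=1}^nX_k,\qquad V_n^2=\sum_{k=1}^nX_k^2,\qquad l(u)=EX^2I\{|X|\le u\}.$$
The law of the iterated logarithm (LIL) has two classical refinements, the Kolmogorov--Erd\H{o}s test [Erd\H{o}s (1942)] and the theorem of Darling and Erd\H{o}s (1956). Their self-normalized forms are as follows. For every positive non-decreasing function $\phi$,
\begin{equation}\label{KE}
P\big(S_n\ge\phi(n)V_n\ i.o.\big)=0\text{ or }1\quad\text{according as}\quad \int_1^\infty\frac{\phi(s)}{s}e^{-\phi^2(s)/2}ds<\infty\text{ or }=\infty,
\end{equation}
and for every real $y$,
\begin{equation}\label{DE}
\lim_{n\to\infty}P\Big(a_n\max_{k\le n}\frac{S_k}{V_k}\le d_n+y\Big)=\exp\{-e^{-y}\},
\end{equation}
where $a_n=\sqrt{2\log\log n}$ and $d_n=a_n^2+\frac12\log\log\log n-\frac12\log(4\pi)$.

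With $\sqrt{nEX^2}$ in place of $V_n$, both statements need slightly more than a finite variance [Feller (1946), Einmahl (1989)]. Self-normalization weakens this requirement. Griffin and Kuelbs (1989) proved the self-normalized LIL whenever $EX=0$ and $X$ is in the domain of attraction of the normal law, that is, $l$ is slowly varying. Griffin and Kuelbs (1991) proved (\ref{KE}) for symmetric $X$ with finite variance, and Wang (1999) removed the symmetry. Cs\"org\H{o}, Szyszkowicz and Wang (2003) obtained (\ref{KE}) and (\ref{DE}) when $l(u^2)\le Cl(u)$. Wang (2004) extended (\ref{DE}) to $\log l(u)=O((\log u)^\beta)$ with $\beta<1/2$. See Shao and Wang (2013) for a survey. These results leave open whether (\ref{KE}) and (\ref{DE}) hold on the whole normal domain, as the LIL does, and what replaces them if they do not. Outside that domain, laws of the iterated logarithm were found by Shao (1997), Gin\'e and Mason (1998) and Jing, Shao and Zhou (2008), but we know of no integral test. The recent sharp bounds of Liu, Shao, Shi and Xu (2026) concern a different statistic, $\max_{k\le n}S_k/V_n$.

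In this paper we settle the problem for the normal domain, and we obtain the integral test on a much larger class which includes stable domains. The main obstacle is that $P(S_n\ge xV_n)$ need not be comparable with the normal tail when $x$ is of order $\sqrt{\log\log n}$. Cram\'er-type theorems such as those of Jing, Shao and Wang (2003) therefore do not give the answer.

We start from the method of Zhang (2015). Following Shao (1997), he writes $xV_n=\inf_{b>0}(x^2+b^2V_n^2)/(2b)$, which reduces the self-normalized sum to the random walks
$$Z_n(b)=bS_n-b^2V_n^2/2,\qquad b>0.$$
As he has no change of measure at his disposal, he derives both the upper and the lower bound from the exponential moments of these walks. We also use only these moments. For each $b$ we choose the exponent $\gamma(b)$ that makes $\exp\{\gamma(b)Z_n(b)\}$ a martingale, and we integrate over $b$ with the weight $xe^{-\gamma(b)x^2/2}db/b$. The contribution of the values of $b$ near $x/V_n$ is then of constant order along the curve $S_n=xV_n$, however $\gamma(b)$ fluctuates. Both halves of the test and the limit law follow by optional stopping, with no estimate of $P(S_n\ge xV_n)$.

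The number $\gamma(b)$ is the Cram\'er--Lundberg coefficient of $Z_n(b)$, and in stable domains its limit gives the constant in Shao's (1997) LIL. Mixtures of exponential martingales go back to Robbins and Siegmund (1970). They were applied to self-normalized processes by de la Pe\~na, Klass and Lai (2004), and to both halves of the classical test, for martingales with predictably bounded increments, by Sasai, Miyabe and Takemura (2019).

Section \ref{sectBasic} fixes the notation. The main results are stated in Section \ref{sectMain} and proved in Section \ref{sectProof}. Section \ref{sectNormal} determines when (\ref{KE}) and (\ref{DE}) remain true in the normal domain and gives counterexamples. Section \ref{sectStable} treats stable tails.

\section{Basic Settings}\label{sectBasic}

We assume $P(X=0)<1$, so that $V_n\to\infty$ a.s., and we put $R_n=S_n/V_n$ with $0/0=0$. The positive constants $c,C$ may depend on the law of $X$ and change from line to line. By the Cauchy--Schwarz inequality, $S_n\le R_{n-1}^+V_{n-1}+X_n\le((R_{n-1}^+)^2+1)^{1/2}V_n$. Hence
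\begin{equation}\label{step}
(R_n^+)^2\le(R_{n-1}^+)^2+1,\qquad R_n^+\le\sqrt n .
\end{equation}

\subsection{The Feller class and the norming function}

We say that $X$ is in the {\bf centered Feller class} if
\begin{equation}\label{Feller}
\limsup_{u\to\infty}\frac{u^2P(|X|>u)+u\,|EXI\{|X|\le u\}|}{l(u)}<\infty .
\end{equation}
Let $q(u)=E[(X/u)^2\wedge1]=u^{-2}l(u)+P(|X|>u)$. This function is locally Lipschitz, and $-uq'(u)=2u^{-2}l(u)$ a.e. Under (\ref{Feller}) there are $\kappa>0$ and $u_0>e$ such that $\kappa\le-uq'(u)/q(u)\le2$ for a.e. $u\ge u_0$. For $s\ge s_0=1/q(u_0)$, define $B(s)$ by $s\,q(B(s))=1$, and write $B_n=B(n)$. Then
\begin{equation}\label{Bder}
1/2\le sB'(s)/B(s)\le1/\kappa\quad a.e.
\end{equation}

We write $X\in\DAN$ if $EX=0$ and $l$ is slowly varying. The following facts are standard in this case [cf. Cs\"org\H{o}, Szyszkowicz and Wang (2003)]:
\begin{equation}\label{DANfacts}
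\rho(u):=E\big[|X/u|^3\wedge|X/u|\big]=o(q(u)),\qquad \Big(\frac{S_n}{B_n},\frac{V_n}{B_n}\Big)\overset{d}\to(N(0,1),1).
\end{equation}
In particular (\ref{Feller}) holds, $q(u)\sim u^{-2}l(u)$ and $sB'(s)/B(s)\to1/2$.

\subsection{The exponent}

For $b>0$ let $Y(b)=bX-b^2X^2/2$, which is at most $1/2$, and define
$$\gamma(b)=\sup\big\{\lambda\ge0:Ee^{\lambda Y(b)}\le1\big\},\qquad \gamma_s=\gamma\big(1/B(s)\big).$$
The moment $Ee^{\lambda Y(b)}$ is convex in $\lambda$ and continuous in $(\lambda,b)$ for $\lambda>0$. So $\gamma$ is a Borel function, and $Ee^{\gamma(b)Y(b)}=1$ whenever $0<\gamma(b)<\infty$.

\section{Main results}\label{sectMain}

Our first result is the integral test.

\begin{theorem}\label{thTest}
Suppose that
\begin{description}
\item[\rm (I)] $X$ is in the centered Feller class;
\item[\rm (II)] $\liminf_{n\to\infty}P(S_n>0)>0$.
\end{description}
Let $\phi$ be positive and non-decreasing on $[1,\infty)$. Then $P(S_n\ge\phi(n)V_n\ i.o.)=0$ or $1$ according as
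$$J(\phi)=\int_{s_0}^\infty\frac{\phi(s)}{s}\exp\Big\{-\frac{\gamma_s\phi^2(s)}{2}\Big\}ds<\infty\quad\text{or}\quad=\infty .$$
\end{theorem}

The second result is the Darling--Erd\H{o}s theorem. Let
$$H_n(x)=\frac{x}{2\sqrt{2\pi}}\int_{s_0}^n e^{-\gamma_sx^2/2}\,\frac{ds}{s},$$
and for large $n$ let $x_n$ be the largest root of $H_n(x)=1$.

\begin{theorem}\label{thDE}
\begin{description}
\item[\rm (a)] Under {\rm (I)} and {\rm (II)}, the sequence $x_n(\max_{k\le n}R_k-x_n)$ is tight.
\item[\rm (b)] If $X\in\DAN$, then for every sequence $z_n\to\infty$,
\begin{equation}\label{Poisson}
P\Big(\max_{k\le n}R_k<z_n\Big)-\exp\{-H_n(z_n)\}\to0 .
\end{equation}
Consequently,
$$\lim_{n\to\infty}P\Big(a_n\big(\max_{k\le n}R_k-x_n\big)\le y\Big)=\exp\{-e^{-y}\},\qquad y\in\mathbb R,$$
and (\ref{DE}) holds if and only if $H_n(d_n/a_n)\to1$.
\end{description}
\end{theorem}

\begin{remark}
Conditions (I) and (II) hold if $X\in\DAN$, if $X$ is symmetric and $u^2P(|X|>u)=O(l(u))$, and if $S_n/B_n$ converges to a stable law which charges $(0,\infty)$. Some condition like (II) is needed, as (I) allows $X<0$. By Lemma \ref{lemGamma}, $\gamma_s$ is bounded away from $0$ and $\infty$ once $u_0$ is large enough. We fix such a $u_0$, and its value does not affect the results. Outside the normal domain we prove tightness of the maximum but do not identify a limit law.
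\end{remark}

\section{Proofs}\label{sectProof}

Conditions (I) and (II) are assumed throughout this section. We begin with four lemmas.

\begin{lemma}\label{lemV}
The sequence $\log V_n-\log B_n$ is tight. With $A=4/\kappa$, almost surely $|\log V_n-\log B_n|\le A\log\log V_n$ for all large $n$.
\end{lemma}
{\bf Proof}. Let $U=\sum_{i\le n}(X_i/u)^2\wedge1$. Then $V_n>u$ implies $U\ge1$, and $V_n<u$ implies $U<1$. Also $EU=nq(u)$ and $Ee^{-U}\le e^{-nq(u)/2}$. So for $1\le z\le B_n/u_0$,
$$P(V_n>zB_n)\le z^{-\kappa},\qquad P(V_n<B_n/z)\le e^{1-z^\kappa/2}.$$
This gives tightness. For the second claim, apply the Borel--Cantelli lemma with $n=2^m$ and $z=m^{2/\kappa}$, and use the monotonicity of $V_n$ and (\ref{Bder}) between these values of $n$. $\Box$

\begin{lemma}\label{lemGamma}
There are constants $0<\gl\le\gu<\infty$ such that $\gl\le\gamma(b)\le\gu$ for all small $b$.
\end{lemma}
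{\bf Proof}. For $0<r\le1$ and real $y$, with absolute constants $c$ and $C$,
$$e^{ry-y^2/2}-1\le ryI\{|y|\le1\}+(Cr-c)(y^2\wedge1).$$
Take $y=X/u$ with $u=1/(rb)$. By (\ref{Feller}), $Ee^{r^2Y(b)}\le1+(C'r-c)q(u)$ for small $b$. So $\gamma(b)\ge r^2$ for a fixed small $r$.

For the upper bound, let $X'$ be an independent copy of $X$ and $\widetilde q(u)=E[((X-X')/u)^2\wedge1]$. Esseen's (1968) inequality states that
$$\sup_zP(z\le S_n\le z+u)\le C(n\widetilde q(u))^{-1/2}.$$
If $P(|X'|\le a)\ge1/2$, then $q(u)\le4\widetilde q(u)+4a^2u^{-2}$. Also $\widetilde q(u)\ge u^{-2}\widetilde q(1)$ for $u\ge1$, and $\widetilde q(1)>0$ because (I) excludes constants. Hence $q(u)\le C\widetilde q(u)$ for $u\ge1$. It follows that $P(0\le S_n\le\eta B_n)\le C\eta^{\kappa/2}$ for each $\eta\in(0,1)$ and all large $n$. By (II) and Lemma \ref{lemV}, there are $\eta,K,p_0>0$ with
$$P(S_n>\eta B_n,\ V_n\le KB_n)\ge p_0\quad\text{for all large }n.$$
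Given a small $b$, choose $n$ with $\eta/(2K^2)\le bB_n\le\eta/K^2$. On the event above, $Z_n(b)\ge\eta^2/(4K^2)$. So $Ee^{\lambda Y(b)}\le1$ implies $p_0\exp\{\lambda\eta^2/(4K^2)\}\le1$, which bounds $\lambda$. $\Box$

\medskip
We now pass to the logarithmic scale. For $t\ge t_0=\log u_0$ let $g(t)=\gamma(e^{-t})\in[\gl,\gu]$, and define
$$L_k(t)=\exp\{g(t)Z_k(e^{-t})\},\qquad w_x(t)=\frac{x}{\sqrt{2\pi}}e^{-g(t)x^2/2},\qquad W_x(T)=\int_{t_0}^{T\vee t_0}w_x(t)dt .$$
For each $t$, $\{L_k(t);k\ge0\}$ is a positive martingale with mean one. By Fubini's theorem, its integral against a finite measure in $t$ is also a martingale. Since $\sup_kL_k(t)<\infty$ a.s., we have $\sup_kZ_k(b)<\infty$ a.s. for each small $b$, and so $\limsup S_k/V_k^2\le b/2$. Therefore
\begin{equation}\label{RV}
R_k^+/V_k\to0\quad a.s.
\end{equation}
If $R_k\le0$, then $Z_k(b)\le0$ for all $b>0$. If $R_k>0$, put $t^*=\log(V_k/R_k)$. Then
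\begin{equation}\label{key}
Z_k(e^{-t})=R_k^2\Big(y-\frac{y^2}2\Big)=\frac{R_k^2}{2}-\frac{R_k^2}{2}(y-1)^2,\qquad y=e^{t^*-t}.
\end{equation}

\begin{lemma}\label{lemMix}
Let $D\subset[t_0,\infty)$ be an interval, let $x(t)$ be a positive Borel function, and let $h=\int_Dw_{x(t)}(t)dt$. Suppose that, at a given sample point, $R_k^2\le x^2(t)+1$ for every $t\in D$ with $Z_k(e^{-t})>0$. Then
$$\int_Dw_{x(t)}(t)L_k(t)dt\le C(1+h),$$
where $C$ depends only on $\gl$ and $\gu$.
\end{lemma}
{\bf Proof}. The set where $Z_k(e^{-t})\le1$ contributes at most $e^{\gu}h$. On the rest of $D$ we have $R=R_k>1$ and $R^{-2}<y<2$ by (\ref{key}). There $x^2(t)\ge R^2-1$, so that
$$\frac{w_{x(t)}(t)}{w_R(t)}\le\sup_{z\ge-1}(1+z^+)e^{-g(t)z/2}\le C.$$
By (\ref{key}), the contribution of this part is at most
$$CR\int_{R^{-2}}^2e^{-\gl R^2(y-1)^2/2}\frac{dy}{y}\le C+CR\,e^{-\gl R^2/8}\log R\le C.\quad\Box$$

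For a positive non-decreasing function $\psi$ on $[t_0,\infty)$, extended as a constant to the left, let
$$\mathcal I(\psi)=\int_{t_0}^\infty w_{\psi(t)}(t)dt .$$
We call $\psi$ {\em admissible} if $\psi^2(t)/\log t$ stays between two positive constants for large $t$. For real $a$, let $\psi_a(t)=\psi(t+a\log t)$ for large $t$, again extended as a constant to the left.

\begin{lemma}\label{lemShift}
{\rm (a)} Suppose $\psi(t)\to\infty$, and let $T_j=\sup\{t:\psi^2(t)\le j\}$. Then $\mathcal I(\psi)<\infty$ if and only if $\sum_jW_{\sqrt j}(T_j)<\infty$.

{\rm (b)} If $\psi$ is admissible, then so is $\psi_a$, and $\mathcal I(\psi_a)<\infty$ if and only if $\mathcal I(\psi)<\infty$.
\end{lemma}
{\bf Proof}. Uniformly in $x\ge1$ and $t\ge t_0$ we have $cw_x(t)\le\sum_{j\ge x^2}w_{\sqrt j}(t)\le Cw_x(t)$. Taking $x=\psi(t)$ and integrating gives (a). If $\psi$ is admissible, then $\log T_j=O(j)$. Replacing $\psi$ by $\psi_a$ thus moves $T_j$ by $O(j)$, and changes $W_{\sqrt j}(T_j)$ by $O(j^{3/2}e^{-\gl j/2})$. These changes are summable. $\Box$

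\medskip
The next two propositions give the test with time measured by $V_k$.

\begin{proposition}\label{propConv}
If $\psi$ is admissible and $\mathcal I(\psi)<\infty$, then $P(R_k\ge\psi(\log V_k)\ i.o.)=0$.
\end{proposition}
{\bf Proof}. Take $T$ so large that $\psi(T)\ge\gl^{-1/2}$, and let $M_k=\int_T^\infty w_{\psi(t)}(t)L_k(t)dt$. Suppose that $R=R_k\ge\psi(\log V_k)$, $R\ge2$ and $t^*\ge T$. For $t\in[t^*,t^*+1/R]$ we have $t\le\log V_k$, so $\psi(t)\le R$. As $w_x(t)$ decreases in $x\ge\gl^{-1/2}$, (\ref{key}) gives
$$w_{\psi(t)}(t)L_k(t)\ge w_R(t)L_k(t)\ge\frac{R}{\sqrt{2\pi}}e^{-\gu/2}.$$
Hence $M_k\ge c_0=e^{-\gu/2}/\sqrt{2\pi}$. If $R_k\ge\psi(\log V_k)$ infinitely often, then along these $k$ we have $R_k\to\infty$ and, by (\ref{RV}), $t^*\to\infty$. So by the maximal inequality,
$$P\big(R_k\ge\psi(\log V_k)\ i.o.\big)\le P\Big(\sup_kM_k\ge c_0\Big)\le c_0^{-1}\int_T^\infty w_{\psi(t)}(t)dt .$$
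Let $T\to\infty$. $\Box$

\begin{proposition}\label{propDiv}
If $\psi$ is admissible and $\mathcal I(\psi)=\infty$, then $P(R_k\ge\psi(\log V_k)\ i.o.)=1$.
\end{proposition}
{\bf Proof}. Fix $k_0\ge1$ and let $\tau=\inf\{k\ge k_0:R_k\ge\psi(\log V_k)\}$. It suffices to show that $\tau<\infty$ a.s. Put $x(t)=\psi(t+\log t)$. By Lemma \ref{lemShift}(b), for each large $T$ there is a finite $T'$ such that the martingale
$$M_k^T=\int_T^{T'}w_{x(t)}(t)L_k(t)dt$$
has mean one.

We claim that $M_k^T\le K$ for all $k\le\tau$ and all large $T$, where $K$ is a constant not depending on $T$. For $k\le k_0$ this follows from $Z_k(b)\le k_0/2$. Let $k_0<k\le\tau$, $t\ge T$ and $Z_k(e^{-t})>0$, and write $v=\log V_k$. By (\ref{step}), $R_k^2\le\psi^2(v)+1$. By (\ref{key}), $V_k<2R_ke^t$. So
$$v<t+\log\big(2\sqrt{\psi^2(v)+1}\big).$$
Since $\psi^2(v)=O(\log v)$, this forces $v\le t+\log t$ when $T$ is large. Thus $R_k^2\le x^2(t)+1$, and Lemma \ref{lemMix} proves the claim.

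On $\{\tau=\infty\}$ we have $R_k^+=o(V_k)$. There $Z_k(e^{-t})\to-\infty$ uniformly on $[T,T']$, and $M_k^T\to0$. Optional stopping and bounded convergence give
\begin{equation}\label{os}
1=E\big[M_\tau^TI\{\tau<\infty\}\big].
\end{equation}
On $\{\tau<\infty\}$ we have $L_\tau(t)\to1$ as $t\to\infty$, so $M^T_\tau\to1$ as $T\to\infty$. Applying bounded convergence to (\ref{os}) yields $P(\tau<\infty)=1$. $\Box$

\medskip
{\bf Proof of Theorem \ref{thTest}}. Define $\psi$ by $\psi(\log B(s))=\phi(s)$. By (\ref{Bder}), $J(\phi)$ and $\mathcal I(\psi)$ converge or diverge together. If $\psi$ is admissible, Lemma \ref{lemV} shows that almost surely
$$\psi_{-A}(\log V_n)\le\phi(n)\le\psi_A(\log V_n)\quad\text{for all large }n.$$
The theorem then follows from Lemma \ref{lemShift}(b) and Propositions \ref{propConv} and \ref{propDiv}.

In general, let $\underline\psi(t)=(\gu^{-1}\log t)^{1/2}$ and $\overline\psi(t)=(4\gl^{-1}\log t)^{1/2}$. The function $\widetilde\psi=(\psi\vee\underline\psi)\wedge\overline\psi$ is admissible, and $\mathcal I(\overline\psi)<\infty$. If $\psi(T)\le\underline\psi(T)$, then $\int_{t_0}^Tw_{\psi(t)}(t)dt\ge c(T-t_0)T^{-1/2}$, and the same bound holds for $\widetilde\psi$. So if this occurs for arbitrarily large $T$, both $\mathcal I(\psi)$ and $\mathcal I(\widetilde\psi)$ are infinite. Otherwise $\widetilde\psi=\psi\wedge\overline\psi$ eventually, and again the two integrals converge or diverge together.

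In the convergent case $\widetilde\psi\le\psi$ eventually, so the result for $\widetilde\psi$ implies the result for $\psi$. In the divergent case, almost surely $\widetilde\psi(\log B_n)\le R_n<\overline\psi(\log B_n)$ for infinitely many $n$. For such $n$ we have $\widetilde\psi(\log B_n)\ge\phi(n)$. $\Box$

\medskip
We turn to Theorem \ref{thDE}. Let $f(y)=e^{y-y^2/2}-1-y$.

\begin{lemma}\label{lemDAN}
If $X\in\DAN$, then as $u\to\infty$,
$$\gamma(1/u)-1=-(2+o(1))\frac{Ef(X/u)}{q(u)}=O\Big(\frac{\rho(u)}{q(u)}\Big)=o(1).$$
\end{lemma}
{\bf Proof}. Write
$$e^{\lambda(y-y^2/2)}=1+\lambda y+\tfrac12\lambda(\lambda-1)(y^2\wedge1)+r_\lambda(y).$$
Then $r_1=f$, and $|r_\lambda(y)|+|\partial_\lambda r_\lambda(y)|\le C(|y|^3\wedge|y|)$ for $1/2\le\lambda\le2$. As $EX=0$,
$$Ee^{\lambda Y(1/u)}-1=\tfrac12\lambda(\lambda-1)q(u)+Ef(X/u)+O\big(|\lambda-1|\rho(u)\big).$$
Since $|Ef(X/u)|\le C\rho(u)=o(q(u))$, taking $\lambda=1\pm\epsilon$ shows that $\gamma(1/u)\to1$. Now take $\lambda=\gamma(1/u)$. $\Box$

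\medskip
From now on let $\tau=\tau(x)=\inf\{k:R_k\ge x\}$ for $x>2$. Theorem \ref{thTest} gives $\limsup R_k=\infty$, so $\tau$ is a.s. finite. By (\ref{step}), $\tau\ge x^2$ and $0\le R_\tau^2-x^2\le1$.

\begin{proposition}\label{propOver}
If $X\in\DAN$, then $R_\tau^2-x^2\to0$ in probability as $x\to\infty$.
\end{proposition}
{\bf Proof}. Fix $\eta,\epsilon>0$, and let $N(b)=\lceil1/q(1/b)\rceil$. By (\ref{DANfacts}), $Z_{N(b)}(b)$ converges in law to $N(-1/2,1)$ as $b\to0$. So there is $b_0>0$ such that
$$P\big(Z_{N(b)}(b)\ge1/2\big)\ge1/10,\qquad N(b)P(|X|>\eta/b)\le\epsilon\qquad\text{for }b\le b_0 .$$
Let $\sigma_1$ be the first $k$ with $R_k\ge\sqrt{x^2-1}$. Given $\sigma_i$, put $b_i=R_{\sigma_i}/V_{\sigma_i}$, and let $\sigma_{i+1}$ be the first $k\ge\sigma_i+N(b_i)$ with $R_k\ge\sqrt{x^2-1}$. Let $E_i=\{\sigma_i<\tau,\ b_1,\ldots,b_i\le b_0\}$.

By (\ref{key}), $Z_{\sigma_i}(b_i)\ge(x^2-1)/2$. If $Z_k(b_i)$ increases by at least $1/2$ from $k=\sigma_i$ to $k=\sigma_i+N(b_i)$, then $\tau\le\sigma_{i+1}$. The strong Markov property gives $P(E_{i+1})\le\frac9{10}P(E_i)$, so $\sum_iP(E_i)\le10$.

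By (\ref{step}), $R_{\tau-1}\ge\sqrt{x^2-1}$. Hence $\sigma_i<\tau\le\sigma_i+N(b_i)$ for some $i$. If $|X_\tau|\le\eta/b_i$, then
$$R_\tau\le R_{\tau-1}+\frac{\eta}{b_iV_{\sigma_i}}\le x+\frac{2\eta}{x}.$$
It follows that
$$P\big(x(R_\tau-x)>2\eta\big)\le P\Big(\sup_{k\ge x^2-1}R_k/V_k>b_0\Big)+10\epsilon .$$
The first term on the right tends to $0$ by (\ref{RV}). $\Box$

\begin{proposition}\label{propExp}
Let $\xi_x=W_x(\log V_\tau)$. As $x\to\infty$, every limit point of the law of $\xi_x$ on $[0,\infty]$ is concentrated on $(0,\infty)$. If $X\in\DAN$, then $\xi_x$ converges in law to the standard exponential distribution.
\end{proposition}
{\bf Proof}. Fix $h>0$, define $T$ by $W_x(T)=h$, and let $M_k=\int_{t_0}^Tw_x(t)L_k(t)dt$. By Lemma \ref{lemMix}, $M_k\le C(1+h)$ for $k\le\tau$. So $EM_\tau=h$.

We evaluate $M_\tau$. Write $R=R_\tau$, $t^*=\log(V_\tau/R)$ and $\Delta=3\log x$. By (\ref{RV}), $t^*\to\infty$ a.s. Since
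\begin{equation}\label{flat}
\sup_tw_x(t)\le xe^{-\gl x^2/2},
\end{equation}
we have $W_x(t)=\xi_x+o(1)$ uniformly for $|t-t^*|\le\Delta$. We split $[t_0,T]$ into four parts and use (\ref{key}) on each.

(i) For $t\ge t^*+\Delta$ we have $0\le Z_\tau(e^{-t})\le R^2x^{-3}$. This part contributes $(h-\xi_x)^++o(1)$.

(ii) For $t\le t^*-\Delta$ we have $Z_\tau(e^{-t})\le-x^2$. This part contributes $o(1)$.

(iii) For $x^{-1/2}\le|t-t^*|\le\Delta$ we have $w_x(t)L_\tau(t)\le Cxe^{-cx}$. This part contributes $o(1)$.

(iv) With $z=x(t-t^*)$, the integral over the whole window $|t-t^*|\le x^{-1/2}$ is
$$\frac1{\sqrt{2\pi}}\int_{-\sqrt x}^{\sqrt x}\exp\Big\{\frac{g(t^*+z/x)}{2}\big(R^2-x^2-(1+o(1))z^2\big)\Big\}dz,$$
where the $o(1)$ is uniform in $z$. Up to $o_P(1)$, this lies between $c_1=\gu^{-1/2}$ and $c_2=\gl^{-1/2}e^{\gu/2}$. If $X\in\DAN$, we may take $c_1=c_2=1$ by Lemma \ref{lemDAN} and Proposition \ref{propOver}.

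Fix $\eta>0$. With probability tending to one, the window lies in $[t_0,T]$ if $\xi_x\le h-\eta$, and misses it if $\xi_x>h+\eta$. Hence
$$c_1I\{\xi_x\le h-\eta\}-o_P(1)\le M_\tau-(h-\xi_x)^+\le c_2I\{\xi_x\le h+\eta\}+o_P(1).$$
All the variables here are bounded, and the middle one has mean $E[\xi_x\wedge h]$. So if $F$ is the distribution function of a limit point, then at its continuity points
$$c_1F(h)\le\int_0^h(1-F(z))dz\le c_2F(h).$$
Thus $F(h)\le h/c_1$ and $1-F(h)\le c_2/h$. If $c_1=c_2=1$, the only solution is $F(h)=1-e^{-h}$. $\Box$

\medskip
{\bf Proof of Theorem \ref{thDE}}. Let $x=z_n\to\infty$ and $h_n=W_x(\log B_n)$. By Lemma \ref{lemV} and (\ref{flat}), $W_x(\log V_n)-h_n\to0$ in probability. Also $\xi_x\le W_x(\log V_n)$ on $\{\tau\le n\}$, and the reverse inequality holds on $\{\tau>n\}$. So for each $\eta>0$,
\begin{equation}\label{sand}
P(\xi_x>h_n+\eta)-o(1)\le P\Big(\max_{k\le n}R_k<x\Big)\le P(\xi_x\ge h_n-\eta)+o(1).
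\end{equation}
The substitution $t=\log B(s)$ and (\ref{Bder}) give $H_n(x)\le h_n\le2\kappa^{-1}H_n(x)$.

We have $x_n\to\infty$, because $H_n(x)\to\infty$ for each fixed $x$. For fixed $y>0$,
$$H_n(x_n+y/x_n)\le(1+o(1))e^{-\gl y},\qquad H_n(x_n-y/x_n)\ge(1+o(1))e^{\gl y}.$$
Part (a) now follows from (\ref{sand}) and Proposition \ref{propExp}.

Let $X\in\DAN$. A bounded range of $s$ contributes $o(1)$ to $H_n(x)$ and to $h_n$. Since $sB'(s)/B(s)\to1/2$, we get $h_n=(1+o(1))H_n(x)+o(1)$. So (\ref{Poisson}) follows from (\ref{sand}) and Proposition \ref{propExp}. Since $\gamma_s\to1$, we have $x_n\sim a_n$, and for $x\sim a_n$,
$$H_n(x+y/a_n)=(e^{-y}+o(1))H_n(x)+o(1).$$
Taking $x=x_n$ and $x=d_n/a_n$ gives the two remaining assertions. $\Box$

\section{The domain of attraction of the normal law}\label{sectNormal}

We now find how fast $l$ may grow if the classical statements are to hold.

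\begin{theorem}\label{thGrowth}
\begin{description}
\item[\rm (a)] If $X\in\DAN$ and $\log l(u)=O((\log u)^\beta)$ for some $0<\beta<1$, then (\ref{KE}) and (\ref{DE}) hold.
\item[\rm (b)] Let $h$ be non-decreasing with $\log h(T)/\log T\to1$. Then there is $X\in\DAN$ with $\log l(u)\le h(\log u)$ for large $u$, for which both (\ref{KE}) and (\ref{DE}) fail.
\end{description}
\end{theorem}

{\bf Proof}. Let $w^0_x$, $W^0_x$, $H^0_n$ and $\mathcal I^0$ be defined with $g\equiv1$ and $\gamma_s\equiv1$. Then $H_n^0(d_n/a_n)\to1$, and the integral in (\ref{KE}) converges if and only if $\mathcal I^0(\psi)<\infty$.

(a) Let $\ell(u)=E[uX^2/(u+|X|)]$. By (\ref{DANfacts}), $\ell(u)\le2l(u)\le2u^2q(u)$ for large $u$. Moreover
$$u\ell'(u)=E\frac{u|X|^3}{(u+|X|)^2}\ge\frac14u^2\rho(u).$$
So Lemma \ref{lemDAN} gives $|\gamma(1/u)-1|\le Cu\ell'(u)/\ell(u)$, and
$$\int_{t_0}^T|g(t)-1|dt\le C\log\ell(e^T)+C\le CT^\beta .$$
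Let $\eta=(1-\beta)/2$. Outside a bounded interval, $|g(t)-1|\le\eta$, and there
$$|w_x(t)-w_x^0(t)|\le x^3e^{-(1-\eta)x^2/2}|g(t)-1|.$$
Using (\ref{flat}) on the bounded interval, we obtain for large $x$
\begin{equation}\label{compare}
\int_{t_0}^{\exp\{x^2/2\}}|w_x(t)-w_x^0(t)|dt\le Ce^{-cx^2}.
\end{equation}
For $x=d_n/a_n$ and large $n$ we have $\log B_n\le\log n\le e^{x^2/2}$. So $H_n(x)-H_n^0(x)\to0$, and (\ref{DE}) follows from Theorem \ref{thDE}(b).

If $\psi$ is bounded, both $\mathcal I(\psi)$ and $\mathcal I^0(\psi)$ are infinite. Otherwise, by Lemma \ref{lemShift}(a), we have to compare $\sum W_{\sqrt j}(T_j)$ with $\sum W^0_{\sqrt j}(T_j)$. By (\ref{compare}), both $W_{\sqrt j}(e^{j/2})$ and $W^0_{\sqrt j}(e^{j/2})$ tend to infinity. So if one series converges, then $T_j\le e^{j/2}$ eventually, and the other converges by (\ref{compare}). Now (\ref{KE}) follows from Theorem \ref{thTest}.

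(b) We may assume $h(T)\le T$. Let $\eta_i=2^{-i-2}$ for $i\ge1$. Choose integers $m_i$ with
$$m_{i+1}>4m_i,\qquad h(m_i)\ge m_i^{1-\eta_i^2},\qquad \eta_i^2\log m_i\ge i .$$
Put $\epsilon_m=\eta_i$ if $m_i<m\le m_i+h(m_i)$ for some $i$, and $\epsilon_m=0$ otherwise. Let $\Lambda_m=\prod_{j\le m}(1+\epsilon_j)$. Give $X$ the mass $(\Lambda_m-\Lambda_{m-1})e^{-2m}$ at $-e^m$ for each $m\ge1$, and put the remaining mass at the positive point that makes $EX=0$. Then $l(u)=\Lambda_{[\log u]}+O(1)$ tends to infinity and is slowly varying. Also $\log\Lambda_m\le h(m)\sum\eta_i=h(m)/4$, which gives the growth bound.

Since $f(0)=f'(0)=0$ and $f''(y)=y(y-2)e^{y-y^2/2}$, we have $f\ge0$ on $(-\infty,0]$ and $f\ge f(-1)>0$ on $(-\infty,-1]$. Let $u=e^t$ with $m_i\le t\le m_i+h(m_i)-1$. The atom at $-e^{[t]+1}$ gives $Ef(X/u)\ge c\eta_iq(u)-Cu^{-3}$. By Lemma \ref{lemDAN}, $g(t)\le1-c\eta_i$ for these $t$ and all large $i$.

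Define $y_i>1$ by $m_iy_ie^{-y_i^2/2}=i^{-2}$, and let $\psi=y_i$ on $(2m_{i-1},2m_i]$. Then $\psi$ is non-decreasing and $\mathcal I^0(\psi)\le C\sum i^{-2}<\infty$. On the other hand, $y_i^2/2\ge\log m_i$, so
$$\int_{m_i}^{2m_i}w_{y_i}(t)dt\ge c\,i^{-2}m_i^{c\eta_i-\eta_i^2}\to\infty .$$
Hence $\mathcal I(\psi)=\infty$, and (\ref{KE}) fails by Theorem \ref{thTest}.

Finally, let $n$ be the least integer with $\log B_n\ge2m_i$. As $i\to\infty$, we have $H^0_n(y_i)\to0$ and $H_n(y_i)\to\infty$. The first relation gives $y_i\ge d_n/a_n$ for large $i$. So $H_n(d_n/a_n)\ge H_n(y_i)\to\infty$, and (\ref{DE}) fails by Theorem \ref{thDE}(b). $\Box$

\medskip
The classical statements also fail for laws with smooth tails, including symmetric ones, and the correction can have either sign. Let $\Phi$ be the standard normal distribution function, and put
$$c_p=1+\sqrt{2\pi e}\,\big(1-\Phi(1)-p\big).$$
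For example, $c_0\approx1.656$ and $c_{1/2}\approx-0.411$.

\begin{theorem}\label{thEx}
Let $\theta>0$, $0<a\le1$ and $0\le p\le1$. Suppose that $EX=0$, $P(X>u)/P(|X|>u)\to p$, and
$$P(|X|>u)=\frac1{2u}\frac{d}{du}\exp\Big\{\frac{2\theta\log u}{(\log\log u)^a}\Big\}\quad\text{for large }u.$$
Then $X\in\DAN$. If $a=1$, the limit in (\ref{DE}) equals $\exp\{-e^{-y+2c_p\theta}\}$. If $a<1$, then
$$\limsup_{n\to\infty}\frac{(R_n^+)^2-2\log\log n}{(\log\log n)^{1-a}}=4c_p\theta\quad a.s.,$$
whereas (\ref{KE}) would make this upper limit $0$.
\end{theorem}

{\bf Proof}. The tail $G(u)=P(|X|>u)$ is regularly varying with index $-2$. As $(u^2q(u))'=2uG(u)$, we have $G(u)/q(u)\sim\theta(\log\log u)^{-a}$, so $X\in\DAN$. Since $|f'(y)|\le C(y^2\wedge1)$, Karamata's theorem and an integration by parts give
$$\frac{Ef(X/u)}{G(u)}\to p\int_0^\infty\frac{f''(y)}{y}dy+(1-p)\int_0^\infty\frac{f''(-y)}{y}dy .$$
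The two integrals equal $1-\sqrt{2\pi e}\,\Phi(1)$ and $1+\sqrt{2\pi e}\,(1-\Phi(1))$, so the limit is $c_p$. By Lemma \ref{lemDAN},
$$\gamma_s=1-(2c_p\theta+o(1))(\log\log s)^{-a}.$$

Let $a<1$ and $\phi^2(s)=2\log\log s+K(\log\log s)^{1-a}$. Then $J(\phi)$ is finite for $K>4c_p\theta$ and infinite for $K<4c_p\theta$, and Theorem \ref{thTest} applies.

Let $a=1$ and $x=(d_n+y)/a_n$. The range $\log s\le\sqrt{\log n}$ contributes $o(1)$ to $H_n(x)$. On the remaining range $(1-\gamma_s)x^2/2$ is bounded, and it tends to $2c_p\theta$ uniformly for $\log s\ge\log n/\log\log n$. So $H_n(x)\to e^{-y+2c_p\theta}$, and (\ref{Poisson}) applies. $\Box$

\section{Random variables with stable tails}\label{sectStable}

Theorem \ref{thTest} becomes explicit whenever $\gamma(b)$ converges quickly. We illustrate this for a class containing the Cauchy law and all other non-Gaussian symmetric stable laws. For $0<\alpha<2$ let
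$$\Psi(\lambda)=\int_0^\infty\big(e^{-\lambda y^2/2}\cosh(\lambda y)-1\big)y^{-1-\alpha}dy .$$
This function is convex on $(0,\infty)$, negative on $(0,1]$, and tends to infinity. So it has a unique positive zero $\lambda_\alpha>1$.

\begin{theorem}
Suppose that $X$ has a symmetric density equal to $K|z|^{-1-\alpha}(1+O(|z|^{-\delta}))$ as $|z|\to\infty$, where $K,\delta>0$. Then the test (\ref{KE}) holds with $S_n$ replaced by $\sqrt{\lambda_\alpha}\,S_n$. In particular,
$$\limsup_{n\to\infty}\frac{\lambda_\alpha(R_n^+)^2-2\log\log n}{\log\log\log n}=3\quad a.s.$$
\end{theorem}

{\bf Proof}. Conditions (I) and (II) hold by symmetry and the form of the tail. We may assume $\delta<2-\alpha$. Locally uniformly in $\lambda>0$, we have $e^{-\lambda y^2/2}\cosh(\lambda y)-1=O(y^2\wedge1)$, and hence
$$Ee^{\lambda Y(b)}-1=2Kb^\alpha\big(\Psi(\lambda)+O(b^\delta)\big).$$
By convexity, $|\Psi(\lambda)|\ge c|\lambda-\lambda_\alpha|$ for $\lambda\ge1$. So $g(t)=\lambda_\alpha+O(e^{-\delta t})$. For admissible $\psi$, replacing $g$ by $\lambda_\alpha$ therefore changes the integrand of $\mathcal I(\psi)$ by a factor bounded away from $0$ and $\infty$. The passage from $\psi$ to $\widetilde\psi$ in the proof of Theorem \ref{thTest} preserves the convergence or divergence of both integrals, so the test follows. For the last assertion take $\phi^2(s)=2\log\log s+(3\pm\epsilon)\log\log\log s$. $\Box$

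\end{document}
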